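# A short proof of the cut locus theorem for oblate (sub-)Lorentzian structures on the universal cover of SL₂(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev determined the cut time and the cut locus of the oblate $SO_{1,1}$-symmetric left-invariant Lorentzian structures on $\widetilde{SL}_2(\mathbb R)$, and of their sub-Lorentzian limit. We give a short, self-contained proof that bounds the length of every competing curve directly. It also shows that the distance is infinite immediately after the cut time. We then recover the first caustic and the domain where longest arcs exist.

## 1. Introduction

Let $G$ be the universal cover of $SL_2(\mathbb R)$, with Lie algebra basis
$$e_1=\tfrac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad e_2=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_3=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
We use the coordinates $(c,w)\in\mathbb R\times\mathbb C$ of [3, 5]. With $r=\sqrt{1+|w|^2}$, the point $(c,w)$ covers the matrix
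$$\begin{pmatrix}r\cos c+\operatorname{Im}w& r\sin c+\operatorname{Re}w\\ -r\sin c+\operatorname{Re}w& r\cos c-\operatorname{Im}w\end{pmatrix}.$$

Fix $I_1,I_3>0$ and put $\mu=I_1/I_3-1$. A Lipschitz curve $x$ is *admissible* if its control $u=x^{-1}\dot x=\sum u_ie_i$ satisfies, almost everywhere,
$$u_1\ge0,\qquad I_1(u_1^2-u_2^2)-I_3u_3^2\ge0 .$$
Its *length* is the integral of the square root of this quadratic form. The *distance* $d(e,g)$ is the supremum of the lengths of admissible curves from the identity $e$ to $g$. A curve attaining it is a *longest arc*.

The *oblate* case is $-1<\mu<0$. The *sub-Lorentzian* case is $\mu=-1$: one imposes $u_3=0$ and omits the term $I_3u_3^2$.

The extremals $\Gamma_h$ are the trajectories from $e$ of the left-invariant Hamiltonian
$$\mathcal H=\frac{-h_1^2+h_2^2+(1+\mu)h_3^2}{2I_1}.$$
The initial covector $h$ has $h_1<0$, and either $\mathcal H=-\frac12$ (timelike) or $\mathcal H=0$ (lightlike). Put $\operatorname{Kil}(h)=-h_1^2+h_2^2+h_3^2$ and $|h|=|\operatorname{Kil}(h)|^{1/2}$. Define
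$$t_*(h)=\begin{cases}2\pi I_1/|h|,&\operatorname{Kil}(h)<0,\\+\infty,&\operatorname{Kil}(h)\ge0,\end{cases}\qquad\qquad \mathcal M=\{(\pi,w):w\in i\mathbb R\}.$$

The main theorem is the following.

**Theorem 1** (Podobryaev [5, Theorems 2 and 3(7),(8)]). *Let $-1\le\mu<0$. Then $\Gamma_h|_{[0,T]}$ is a longest arc if and only if $T\le t_*(h)$. Thus the cut time is $t_*(h)$, and the cut locus is $\mathcal M$.*

It comes with three companion statements.

**Theorem 2** ([5, Theorems 1 and 3, Corollary 1]). *Let $-1\le\mu<0$.*

*(a) The first conjugate time of $\Gamma_h$ is $t_*(h)$, so the first caustic is $\mathcal M$. For $\mu=-1$ this concerns the timelike extremals.*

*(b) For $\mu=-1$, every abnormal extremal is a longest arc for all time.*

*(c) A longest arc exists from $e$ to every point of $\mathcal M$, and to every attainable point of*
$$\Omega=\{(c,w):\ c<\pi-\arcsin(|\operatorname{Re}w|/r)\}.$$

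### Previous work

The case $\mu=0$ is anti-de Sitter space and is classical; see [4]. For $\mu=-1$, Grong and Vasil'ev [3] described the geodesics joining two points and the timelike future. The general existence criteria of [6] do not cover this sub-Lorentzian structure (case 2 of Table 1 there).

The only proof of Theorem 1 that I know is the one in [5]. It has six steps:

1. Find the attainable set, using the maximum principle and [3].
2. Find the conjugate times, using a Jacobian computation and the Maslov index.
3. Compare the Maxwell times of the symmetries.
4. Identify the region swept out before the first Maxwell time.
5. Prove that the exponential map is proper and apply Hadamard's global diffeomorphism theorem.
6. Conclude with a field of extremals and semicontinuity of the distance.

### What is new

The proof of Theorem 1 in §§2–4 needs none of these steps. It uses the monotone turning of plane vectors, one completed square, and the Cauchy–Schwarz and triangle inequalities. It treats $\mu=-1$ together with $\mu>-1$. It also proves a statement that is not in [5]:
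$$d(e,\Gamma_h(T))=+\infty\qquad\text{for every }T>t_*(h).\tag{1}$$

Theorem 2 is proved in §5 and is not needed for Theorem 1. The formulas for attainable sets in [3, 5] are neither used nor reproved. The paper [5] also asserts complete controllability for $\mu>0$. That assertion is incorrect, as §6 shows.

Two ideas are borrowed. Monotone turning is the Prüfer angle argument of Sturm theory. The comparison with the bi-invariant metric in §3 is modelled on Cheeger's deformation [2].

## 2. Preliminaries

Until §6 we assume $-1\le\mu<0$. Write
$$[z,p,q]=\begin{pmatrix}z&p\\-q&-z\end{pmatrix},\qquad H=[1,0,0],\qquad Q([z,p,q])=pq-\frac{z^2}{1+\mu}.$$
A control $u=[z,p,q]$ is admissible when $p,q\ge0$ and $Q(u)\ge0$. After dropping the constant factor $2\sqrt{I_1}$, the length is $\int\sqrt{Q(u)}$. For $\mu=-1$ we require $z=0$ and read the fractions $z^2/(1+\mu)$ and $z/\sqrt{1+\mu}$ as $0$.

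Since $\det u=pq-z^2\ge Q(u)$, admissible controls lie in
$$K=\{[z,p,q]:\ p,q\ge0,\ pq\ge z^2\},$$
the future cone of the Lorentzian form $\det$. Any traceless $X$ satisfies
$$\exp X=\cos\theta\cdot\mathbf 1+\frac{\sin\theta}{\theta}X,\qquad\theta^2=\det X,\tag{2}$$
as a matrix identity. Here $\theta$ may be zero or imaginary.

**A completed square.** For every real $k$,
$$(z-\mu k)^2+\mu k^2\le\frac{z^2}{1+\mu}.\tag{3}$$
For $\mu>-1$, the right side minus the left is $\frac{-\mu}{1+\mu}\bigl(z-(1+\mu)k\bigr)^2$. For $\mu=-1$ and $z=0$, both sides vanish.

**Extremals.** Represent $h$ by
$$X=(-h_1e_1+h_2e_2+h_3e_3)/I_1=[k,P,R].$$
Then $P,R\ge0$ and $\det X=-\operatorname{Kil}(h)/(4I_1^2)$. Hence
$$T\le t_*(h)\iff\det(TX)\le\pi^2.\tag{4}$$
Hamilton's equations read $u=X+\mu kH$ and $\dot X=Xu-uX$. So $k$ is constant and $X(t)=e^{-t\mu kH}Xe^{t\mu kH}$. This gives the familiar formula
$$\Gamma_h(t)=E(tX),\qquad E(X):=\exp(X)\exp(\mu kH).$$
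The curve $t\mapsto E(tX)$ has control $[(1+\mu)k,\,Pe^{-2\mu kt},\,Re^{2\mu kt}]$. On this control $Q$ has the constant value
$$N(X):=\det X-\mu k^2 .$$

**Turning.** Let $x$ be a path from $e$ to $g$, and let $\xi$ be a nonzero row vector. The total change of argument of $\xi x(t)$ depends only on $\xi$ and $g$, because $G$ is simply connected. Call it the *turn* of $\xi$ under $g$. Two elements of $G$ with the same matrix are equal if they give one vector the same turn.

For $\xi=(a,b)$ and $v=[z,p,q]$,
$$\xi\wedge\xi v=pa^2-2zab+qb^2.\tag{5}$$
This quadratic form has determinant $\det v$, and it is positive semidefinite exactly when $v\in K$. Therefore:

> Along a curve with control $v\in K$, every vector turns counterclockwise. Its angular velocity is positive wherever $\det v>0$.

## 3. Optimality up to $t_*$

We begin with the classical anti-de Sitter case.

**Lemma 3.** *Let $X\in K$ and $\det X=\theta^2$, with $0<\theta\le\pi$. If $y:[0,1]\to G$ joins $e$ to $\exp X$ with control $v\in K$, then $\int_0^1\sqrt{\det v}\le\theta$.*

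*Proof.* By (2), $\xi\exp(tX)$ traces at most half an ellipse for $0\le t\le1$. So $\exp X$ turns every vector by at most $\pi$. By monotonicity, each $y(t)$ turns every vector by an angle in $[0,\pi]$.

Write the matrix of $y(t)$ as $f\mathbf 1+Y$ with $Y$ traceless. Then $\xi\wedge\xi Y=\xi\wedge\xi y\ge0$ for all $\xi$. Hence $Y\in K$ and $1-f^2=\det Y\ge0$. The reverse Cauchy–Schwarz inequality in $K$ gives
$$-\dot f=-\tfrac12\operatorname{tr}(Yv)\ge\sqrt{1-f^2}\,\sqrt{\det v}.\tag{6}$$
In particular $\varphi=\arccos f$ is nondecreasing, and it goes from $0$ to $\theta$.

Put $\ell(t)=\int_0^t\sqrt{\det v}$. On the interval where $0<\ell(t)<\ell(1)$, all turns lie strictly between $0$ and $\pi$. There $\det Y>0$, so (6) says $\dot\varphi\ge\dot\ell$. Integrating over that interval gives $\ell(1)\le\theta$. ∎

**Proposition 4.** *Let $X=[k,P,R]$ with $P,R>0$ and $\det X\le\pi^2$. If an admissible curve $x:[0,1]\to G$ of length $L$ joins $e$ to $E(X)$, then $L^2\le N(X)$.*

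*Proof.* Let $u=[z,p,q]$ be the control of $x$. We must show that $L^2+\mu k^2\le\det X$.

*Case 1: $\det X>0$.* We may assume $L^2+\mu k^2>0$. Put
$$\sigma(t)=\frac1L\int_0^t\sqrt{Q(u)},\qquad y(t)=x(t)\exp\bigl(-\mu k\sigma(t)H\bigr).$$
The curve $y$ joins $e$ to $\exp X$, with control
$$v=[z-\mu k\dot\sigma,\ pe^{2\mu k\sigma},\ qe^{-2\mu k\sigma}].$$
By (3), with $k\dot\sigma$ in place of $k$,
$$\det v=pq-(z-\mu k\dot\sigma)^2\ge Q(u)+\mu k^2\dot\sigma^2=(L^2+\mu k^2)\,\dot\sigma^2 .$$
So $v\in K$, and Lemma 3 gives $\sqrt{L^2+\mu k^2}\le\sqrt{\det X}$.

*Case 2: $\det X\le0$.* Choose a real eigenvector, $\xi X=\lambda\xi$, so that $\det X=-\lambda^2$. Since $P,R>0$, the vector $\xi=(a_0,b_0)$ lies on neither axis. The path
$$\xi E(tX)=\bigl(a_0e^{(\lambda+\mu k)t},\ b_0e^{(\lambda-\mu k)t}\bigr)$$
stays in one open quadrant. The vector $(a,b)=\xi x(t)$ turns monotonically through the same total angle, so it stays in that quadrant too.

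Define $m$ and $n$ by $m+n=pa/b$ and $m-n=qb/a$. Then $m$ does not change sign, and
$$pq=m^2-n^2,\qquad \dot a/a=n+(z-m),\qquad \dot b/b=n-(z-m).$$
Put $Z=\int_0^1z$. Integrating the last two equations gives
$$\int_0^1 n=\lambda,\qquad \int_0^1 m=Z-\mu k.$$
By the first equation, the Euclidean vector $\bigl(\sqrt{Q(u)},\,n,\,z/\sqrt{1+\mu}\bigr)$ has norm $|m|$. The triangle inequality for its integral, followed by (3), gives
$$L^2+\lambda^2+\frac{Z^2}{1+\mu}\le(Z-\mu k)^2\le\frac{Z^2}{1+\mu}-\mu k^2 .$$
Hence $L^2+\mu k^2\le-\lambda^2=\det X$. ∎

The arc $\Gamma_h|_{[0,T]}$ has length $\sqrt{N(TX)}$. If $P,R>0$, then (4) and Proposition 4 show that it is a longest arc whenever $T\le t_*(h)$.

If $P=0$, then $E(TX)$ does not turn $(1,0)$. This vector therefore keeps its direction along every competing curve. By (5), such a curve has $p=0$ almost everywhere, so it has length zero. If $R=0$, use $(0,1)$ instead. This proves the "if" part of Theorem 1.

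## 4. Infinite distance after $t_*$

We prove (1). Let $\det X>0$. It suffices to treat $T$ slightly larger than $t_*$, since the rest of $\Gamma_h$ can be appended to any competing curve.

By (2), the matrix of $g=E(TX)$ then has $g_{11}<0$, $g_{12}<0$ and $g_{21}>0$. Moreover $g$ turns $(1,0)$ by an angle in $(\pi,3\pi/2)$. We will reach $g$ by a long extremal followed by two lightlike segments.

Put $U(p)=\exp[0,p,0]$ and $V(q)=\exp[0,0,q]$. For large $p$, the numbers
$$B=g_{12}-pg_{11},\qquad D=pg_{21}-g_{22},\qquad q=-g_{11}/B$$
are positive. Multiplying out gives the matrix identity
$$g=M\,V(q)\,U(p),\qquad M=\begin{pmatrix}0&B\\-1/B&-D\end{pmatrix}.$$

To reach $M$, take $\varphi\in(\pi/2,\pi)$ and $Y=[\kappa,P',R']$, where
$$\kappa=-\varphi\cot\varphi,\qquad P'>0,\qquad P'R'=\varphi^2+\kappa^2.$$
By (2), the diagonal entries of $E(Y)$ are $0$ and $2e^{-\mu\kappa}\cos\varphi$. The second takes every negative value as $\varphi$ varies. Choose $\varphi$ to make it $-D$, and then choose $P'$ so that $E(Y)_{12}=B$. Now $E(Y)$ has matrix $M$.

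Follow $E(tY)$ for $0\le t\le1$, and then use the controls $[0,0,q]$ and $[0,p,0]$ for unit time each. Along this admissible curve, $(1,0)$ first moves through the upper half-plane to $(0,B)$. It then moves horizontally to $(g_{11},B)$, and vertically to $(g_{11},g_{12})$. Its turn thus lies in $(\pi,3\pi/2)$, so the curve ends at $g$ in $G$.

The length of this curve is $\sqrt{\varphi^2-\mu\kappa^2}$. As $p\to\infty$ we have $2e^{-\mu\kappa}\ge D\to\infty$, so the length tends to infinity. This proves (1), and with it the "only if" part of Theorem 1.

Finally, the cut points are the points $E(X)$ with $P,R>0$ and $\det X=\pi^2$. For these, $\exp X$ has matrix $-\mathbf 1$ and turn $\pi$, while $k$ is an arbitrary real number. So the cut locus is
$$\{(\pi,0)\exp(sH):s\in\mathbb R\}=\{(\pi,-i\sinh s):s\in\mathbb R\}=\mathcal M .$$
**Theorem 1 is proved.** ∎

## 5. Proof of Theorem 2

### (a) Conjugate points

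A time $t$ is conjugate when $dE$ is singular at $tX$. If $\det X=\pi^2$, then $E$ is constant on the curve $s\mapsto[k,sP,R/s]$, $s>0$. So $dE_X$ is singular.

Now let $\det X=\theta^2<\pi^2$. The formula for the differential of $\exp$ gives
$$dE_X(W)=\exp(X)\,(AW+\mu W_{11}H)\exp(\mu kH),\qquad A=\frac{1-e^{-\operatorname{ad}X}}{\operatorname{ad}X}.$$
Since $(\operatorname{ad}X)^3=-4\theta^2\operatorname{ad}X$, the operator $A$ is invertible, with
$$A^{-1}=1+\tfrac12\operatorname{ad}X+\tfrac\beta4(\operatorname{ad}X)^2,\qquad \beta=\frac{1-\theta\cot\theta}{\theta^2}=\sum_{j\ge1}\frac2{j^2\pi^2-\theta^2}>0 .$$
The $(1,1)$ entries of $(\operatorname{ad}X)H$ and $(\operatorname{ad}X)^2H$ are $0$ and $-4PR$. So the map $W\mapsto W+\mu W_{11}A^{-1}H$ has determinant
$$1+\mu(A^{-1}H)_{11}=(1+\mu)+|\mu|\beta PR .$$
This is positive if $\mu>-1$, and also if $\mu=-1$ and the extremal is timelike. With (4), this proves (a). ∎

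### Two facts about $\Omega$

First, *$\Omega$ is the set of elements that turn both $(1,0)$ and $(0,1)$ by less than $\pi$.*

Indeed, the rows of the matrix of $(c,w)$, read as complex numbers, are $re^{ic}+i\bar w$ and $i(re^{ic}-i\bar w)$. Since $|w|<r$, the two turns increase strictly with $c$ and differ from $c$ by less than $\pi/2$. They equal $\pi$ at $c=\pi\pm\arcsin(\operatorname{Re}w/r)$.

Second, *if an admissible curve $x$ of positive length joins $e$ to $g\in\Omega$, then*
$$g_{12}>0>g_{21},\qquad\text{and if }\mu=-1\text{ also}\quad g_{11}<1,\ g_{22}<1.\tag{7}$$

Indeed, both turns stay in $[0,\pi)$. So $x_{12}\ge0\ge x_{21}$, with strict inequalities once the curve has acquired positive length. For $\mu=-1$, integrate $\dot x_{11}=-qx_{12}$ and $\dot x_{22}=px_{21}$.

### (b) Abnormal extremals

Let $\mu=-1$. Along an abnormal extremal, the nonzero covector $X=[k,P,R]$ satisfies $\dot X=Xu-uX$. The maximum condition says that $P,R\ge0$ and $Pq+Rp=0$.

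Thus $k$ is constant, $\dot P=2kp$ and $\dot R=-2kq$. We may assume $p+q>0$ almost everywhere. Then $P-R$ is strictly monotone or a nonzero constant. Also $q=0$ where $P>R$, and $p=0$ where $P<R$.

So the control switches at most once, and every point of the extremal has the form $U(s)V(t)$ or $V(t)U(s)$ with $s,t\ge0$. Such a point lies in $\Omega$ and has a diagonal entry equal to $1$. By (7), every admissible curve to it has length zero. ∎

### (c) Existence of longest arcs

Theorem 1 covers $\mathcal M$, so let $g\in\Omega$ be attainable. If all admissible curves to $g$ have length zero, any one of them is longest. Otherwise (7) holds.

It suffices to write $g=E(X)$ with $P,R>0$ and $\det X<\pi^2$. Proposition 4 then shows that $N(X)>0$ and that $E(tX)$, $0\le t\le 1$, is a longest arc.

Let $\tau(s)=\frac12(g_{11}e^{-s}+g_{22}e^s)$ be half the trace of $ge^{-sH}$. By (7),
$$\tau^2-\tau'^2=g_{11}g_{22}<1.$$
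So the open set $\{\tau>-1\}$ is nonempty. Let $J$ be one of its components. For $s\in J$, write $\tau=\cos\theta$ with $\theta^2<\pi^2$, and put
$$X(s)=\frac\theta{\sin\theta}\bigl(ge^{-sH}-\tau\mathbf 1\bigr).$$
This matrix has $P,R>0$, determinant $\theta^2$, and $(1,1)$ entry $k(s)=-\tau'\theta/\sin\theta$.

By (2), $\exp X(s)=ge^{-sH}$ as matrices. The equality holds in $G$, because both sides turn $(1,0)$ by an angle in $(0,\pi)$. It remains to solve $s=\mu k(s)$.

The function $s-\mu k(s)$ is positive near the right end of $J$:

- If that end is finite, then $\theta\to\pi$ and $\tau'\to-\sqrt{1-g_{11}g_{22}}$. So $k\to+\infty$.
- If it is infinite and $g_{22}=0$, then $k\to0$.
- Otherwise it is infinite and $g_{22}>0$. Then $k=-s-\log g_{22}+o(1)$, so
$$s-\mu k=(1+\mu)s+\mu\log g_{22}+o(1).$$
This is eventually positive, by (7) when $\mu=-1$.

Replacing $s$ by $-s$ and exchanging $g_{11}$ with $g_{22}$ shows that $s-\mu k(s)$ is negative near the left end of $J$. So it has a zero. ∎

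## 6. A correction for the prolate case

Theorem 4 and Corollary 2 of [5] assert that for $\mu>0$ every point of $G$ is attainable, and deduce from admissible loops that all distances are infinite. Turning shows that the system is not controllable and that no such loops exist.

**Proposition 5.** *Let $\mu>0$. No point $(c,0)$ with $c<0$ is attainable, and every closed admissible curve is constant.*

*Proof.* Let $x$ start at $e$ with admissible control $[z,p,q]$, so that $p,q\ge0$. Put $\zeta(t)=\int_0^tz$. The curve $y=x\exp(-\zeta H)$ has control $[0,pe^{2\zeta},qe^{-2\zeta}]\in K$. So it turns every vector counterclockwise.

The flow $\exp(sH)$ preserves each half-axis and each quadrant. Hence $x(t)$ also turns $(1,0)$ by a nonnegative angle. But $(c,0)$ turns it by $c$, which proves the first claim.

If $x$ returns to $e$, then $y$ ends at some $\exp(sH)$, which turns neither $(1,0)$ nor $(0,1)$. By (5), $p=q=0$ almost everywhere, and then $z=0$ as well. ∎

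This agrees with the description of these metrics as spacelike warped anti-de Sitter spaces. In the coordinates of [1, (3.3)], the time coordinate is strictly monotone along causal curves. The gap in [5] is in Lemma 9, which iterates a step that lowers $c$ without a uniform lower bound on the size of the step.
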